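\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{eg}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Se}{Se}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Cut Locus of Complex Projective Manifolds:\\
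Dimension, Conics and the Fermat Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex submanifold $X$ of $\CP^n$ has a cut locus $\Cu(X)$ for the
Fubini--Study metric. Prasad computed it for the Fermat hypersurface of degree
$d$ when $n=1$ or $d=2$, and conjectured a formula for all $n$ and $d$. We show
that the conjecture fails in every other case: the conjectured set has dimension
$n$ and is only a strong deformation retract of the cut locus, which has
dimension $2n-1$. More generally, we find the dimension of the cut locus of
every smooth complete intersection. For arbitrary $X$ with secant defect
$\delta$, we prove that $\Cu(X)$ has real codimension at most $\delta+1$ at each
point, and codimension one unless two general points of $X$ lie on a conic in
$X$. For $\delta\ge1$ the bound is attained exactly by the six families of
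submanifolds with parallel second fundamental form.
\end{abstract}

\section{Introduction}

Let $N$ be a compact submanifold of a closed Riemannian manifold $M$. The cut
locus $\Cu(N)$ consists of the points at which geodesics normal to $N$ stop
realizing the distance from $N$. It is the closure of the separating set
$\Se(N)$, whose points are reached by at least two shortest geodesics from $N$.
The homotopy type of $\Cu(N)$ does not depend on the metric, but its dimension
does. We study this dimension when $M=\CP^n$ carries the Fubini--Study metric
and $N$ is a complex submanifold.

\subsection{A survey of earlier work}

Basu and Prasad \cite{BP} proved that the squared distance from $N$ is
Morse--Bott on $M-\Cu(N)$, that $M/\Cu(N)$ is the Thom space of the normal
bundle, and that $\Cu(N)$ is a strong deformation retract of $M-N$. Finsler
versions of the theory appear in \cite{BhP}. Hebda \cite{Heb} expressed the
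local homology of a cut locus through the sets of shortest geodesics, and Angulo
Ardoy and Guijarro \cite{AG} described cut loci up to codimension three. For
complex submanifolds of $\CP^n$, Cecil and Ryan \cite{CR} located the focal
points, and Kimura \cite{Kim} classified those whose principal curvatures are
constant.

In his thesis \cite{Pra}, Prasad proved that $\Cu(N)/G=\Cu(N/G)$ for a free
isometric action of a compact group $G$ preserving $N$. He applied this to the
Fermat hypersurface
\[
 X(d)=\{[z]\in\CP^n: z_0^d+\dots+z_n^d=0\},\qquad d\ge2,
\]
and its preimage $\tilde X(d)\subset\mathbb S^{2n+1}$. He conjectured
\cite[\S6.3]{Pra} that
\[
 \Cu(\tilde X(d))=\Z_d^{\star(n+1)}\times_{\Z_d}\mathbb S^1,
\]
where $\star$ is the join, and proved this for $d=2$ and for $n=1$. By his
equivariant theorem, the conjecture says that $\Cu(X(d))$ is the
$n$-dimensional complex
\[
 J=\{[p]\in\CP^n: p_j^d\in[0,\infty)\text{ for all }j\}.
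\]
This complex has the correct homotopy type, by Kulkarni and Wood \cite{KW}.

\subsection{Overview of results}

Our first result decides the conjecture for all $n$ and $d$. Dimensions and
codimensions of cut loci are always real.

\begin{mainthm}\label{A}
Let $n\ge1$ and $d\ge2$. Then $J\subset\Se(X(d))$, and $J$ is a strong
deformation retract of $\Cu(X(d))$. If $n\ge2$ and $d\ge3$, then $\Cu(X(d))$ has
dimension $2n-1$ at every point and $\Cu(\tilde X(d))$ has dimension $2n$.
Consequently Prasad's conjecture holds, even up to homeomorphism, only when
$n=1$ or $d=2$.
\end{mainthm}

The reason has nothing to do with the Fermat equation. From now on
$X\subsetneq\CP^n$ is a connected closed complex submanifold of complex
dimension $m\ge1$ which lies in no hyperplane. Its cut locus is semialgebraic,
so it has a local codimension $\codim_q\Cu(X)$ at each of its points $q$. By
Takagi's factorization, a smooth quadric is unitarily equivalent to
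\begin{equation}\label{quadric}
 \sum_{j=0}^n\lambda_jz_j^2=0,\qquad
 1=\lambda_0=\dots=\lambda_{k-1}>\lambda_k\ge\dots\ge\lambda_n>0,
\end{equation}
for a unique $k\in\{1,\dots,n+1\}$.

\begin{mainthm}\label{B}
Let $X$ be a complete intersection. For every $q\in\Cu(X)$,
\[
 \codim_q\Cu(X)=
 \begin{cases}
  k-1&\text{if $X$ is a quadric hypersurface with $k\ge3$},\\
  1&\text{otherwise.}
 \end{cases}
\]
\end{mainthm}

For hypersurfaces we also obtain the local homology.

\begin{mainthm}\label{C}
Let $X$ be a hypersurface of degree $d\ge3$. For every $q\in\CP^n$, the number
$N(q)$ of points of $X$ nearest to $q$ is at most $\sum_{j=0}^n(d-1)^{2j}$. If
$q\in\Cu(X)$, then $H_j(\Cu(X),\Cu(X)-q;\Z)$ is $\Z^{N(q)-1}$ for $j=2n-1$ and
is zero for all other $j$.
\end{mainthm}

Our most general result makes no assumption on the equations of $X$. The
\emph{secant defect} of $X$ is $\delta(X)=2m+1-\dim_\C\Sec(X)\ge0$, where
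$\Sec(X)$ is the closure of the union of the secant lines. One calls $X$
\emph{conic-connected} if two general points of $X$ lie on a smooth conic
contained in $X$.

\begin{mainthm}\label{D}
Let $q\in\Cu(X)$.
\begin{enumerate}
\item We have $1\le\codim_q\Cu(X)\le\delta(X)+1$.
\item If $\codim_q\Cu(X)\ge2$, then $X$ is conic-connected.
\item Suppose $\delta(X)\ge1$. Then $\codim_q\Cu(X)=\delta(X)+1$ if and only if
$X$ is unitarily equivalent to one of the following, in its standard
equivariant embedding.
\end{enumerate}
\[
\begin{array}{l|c}
 X&\delta(X)\\\hline
 \text{the quadric }X(2)\subset\CP^{m+1}&m\\
 \text{the quadratic Veronese embedding of }\CP^m&1\\
 \text{the Segre embedding of }\CP^i\times\CP^j,\ i,j\ge1&2\\
 \text{the Pl\"ucker embedding of }\mathrm{Gr}(2,j),\ j\ge4&4\\
 SO(10)/U(5)\subset\CP^{15}&6\\
 E_6/(\mathrm{Spin}(10)\cdot U(1))\subset\CP^{26}&8
\end{array}
\]
\end{mainthm}

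Ionescu and Russo \cite{IR} proved that conic-connected manifolds are Fano with
$b_2\le2$. So the cut locus of any other $X$ has codimension one everywhere.

Two questions remain open here. We do not give equations for the
$(2n-1)$-dimensional set $\Cu(X(d))$. We also do not classify the manifolds with
$2\le\codim_q\Cu(X)\le\delta(X)$, except for complete intersections and for
$m\le2$ (Corollary~\ref{low}).

\subsection{Outline of the paper}

In \S\ref{sec:prelim} we show that a part of the cut locus of codimension at
least two produces round spheres of nearest points. In \S\ref{sec:conics} we
complexify their great circles to conics and prove the first two parts of
Theorem~\ref{D}. The equality case is treated in \S\ref{sec:extremal}.
Theorems~\ref{B} and~\ref{C} are proved in \S\ref{sec:ci} and Theorem~\ref{A} in
\S\ref{sec:fermat}. The last two sections do not use Theorem~\ref{D}.

\section{Preliminaries}\label{sec:prelim}

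In this section we replace $X$ by its affine cone and study the nearest points
to a general cut point.

\subsection{The affine cone}

Give $V=\C^{n+1}$ the Hermitian product $\langle x,y\rangle=\sum x_j\bar y_j$
and the Euclidean product $g=\re\langle\cdot,\cdot\rangle$. Orthogonality refers
to $g$. For a real subspace $W$ we put $W_\C=W+iW$. Let $\hat X\subset V$ be the
cone over $X$, and let $Y=\hat X-\{0\}$. Write $T_z$, $N_z$ and $\II$ for the
tangent space, normal space and second fundamental form of $Y$ at $z$. Define
$A_\xi$ by $g(A_\xi x,y)=g(\II(x,y),\xi)$. Since $Y$ is a complex cone, $A_\xi$
is complex antilinear and vanishes on $\C z$.

For $p\ne0$ let $\Eq(p)$ be the set of points of $\hat X$ nearest to $p$. As $X$
lies in no hyperplane,
\[
 \dist([p],X)<\pi/2,\qquad \dist(p,\hat X)=|p|\sin\dist([p],X).
\]
Hence $\Eq(p)\subset Y$, and $\Eq(p)$ corresponds bijectively to the points of
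$X$ nearest to $[p]$, and to the shortest geodesics from $X$ to $[p]$. The
normal geodesics of $X$ are the images of the normal rays of $Y$.

Let $K=\{p\ne0:[p]\in\Cu(X)\}$, and let $U$ be the unit normal bundle of $Y$, a
manifold of dimension $2n+1$. The cut time is positive and continuous
\cite[\S4.2]{Pra}. So there is a continuous surjection $\kappa:U\to K$ which
sends $(z,\nu)$ to the last point $p$ of the ray $z+\R_{+}\nu$ with
$z\in\Eq(p)$. Earlier points of the ray are not in $K$, so $K$ has empty
interior.

\begin{eg}
Let $d\ge3$ and $q=[1:0:\dots:0]$. A unit vector $z$ over $X(d)$ satisfies
\[
 |z_0|^d\le\sum_{j\ge1}|z_j|^d\le(1-|z_0|^2)^{d/2}.
\]
So $|z_0|^2\le1/2$, with equality exactly when just one other coordinate is
nonzero. Thus $q$ has $nd$ nearest points in $X(d)$. For $d=2$ the nearest
points form a sphere of dimension $n-1$. We shall see that a cut locus of
codimension at least two always requires such spheres.
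\end{eg}

\subsection{Spheres of nearest points}

Put $\varphi(p)=\frac12\dist(p,\hat X)^2$.

\begin{defn}
A \emph{sheet of type $a$} is a nonempty connected open subset $F$ of $K$ such
that $F$ is a real analytic submanifold of $V$ of codimension $a+1$, the
function $\varphi|_F$ is analytic, and $\Eq(p)$ has at least two points for
every $p\in F$.
\end{defn}

The set $K$, the function $\varphi$ and the cone over $\Se(X)$ are
semialgebraic, and this cone is dense in $K$. Take an analytic stratification
compatible with them \cite[Chapter 9]{BCR} and a stratum of largest dimension
near a given point. This shows that \emph{a sheet of type $a$ exists whenever
$\codim_q\Cu(X)=a+1$ for some $q$}. For a sheet $F$,
\begin{equation}\label{open}
 \Big\{\Big(z,\frac{p-z}{|p-z|}\Big):p\in F,\ z\in\Eq(p)\Big\}
 =\kappa^{-1}(F)\quad\text{is open in }U.
\end{equation}

The next lemma is a version, for cut loci, of the classical fact that the
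curvature surfaces of a Dupin submanifold are round spheres; see \cite{Cec}.

\begin{lemma}\label{sphere}
Let $F$ be a sheet of type $a\ge1$. There are analytic maps $c:F\to V$ and
$r:F\to(0,\infty)$ such that, with $W=(T_pF)^\perp$,
\[
 p-c(p)\in T_pF,\qquad \Eq(p)=\{c(p)+u:u\in W,\ |u|=r(p)\}.
\]
\end{lemma}

\begin{proof}
Let $z\in\Eq(p)$. The function $p'\mapsto\frac12|p'-z|^2-\varphi(p')$ on $F$ has
a minimum at $p$. So the component of $p-z$ in $T_pF$ is the gradient
$\nabla\varphi$ of $\varphi|_F$. Put $c=p-\nabla\varphi$ and
$r^2=2\varphi-|\nabla\varphi|^2$. Then $\Eq(p)$ lies in the sphere $\Sigma_p$ of
the statement, and $r>0$ because $\Eq(p)$ has at least two points.

The set $\Sigma=\{(p,z):p\in F,\ z\in\Sigma_p\}$ is an analytic manifold of
dimension $2n+1$. It is connected since $a\ge1$. The map
$(z,\nu)\mapsto(\kappa(z,\nu),z)$ from $\kappa^{-1}(F)$ to $\Sigma$ is
continuous and injective, so its image is open by invariance of domain. The
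equations of $\hat X$, applied to $z$, vanish on this image and hence on
$\Sigma$. Thus $\Sigma_p\subset\hat X$. All points of $\Sigma_p$ have the same
distance from $p$, so $\Sigma_p=\Eq(p)$.
\end{proof}

Fix such a sheet and $p\in F$. For $z=c+u\in\Eq(p)$ we use the notation
\[
 \xi=p-z,\qquad E=W\cap u^\perp,\qquad
 b(x,y)=g(x-A_\xi x,y)\quad(x,y\in T_z).
\]
The form $b$ is the Hessian of $\frac12|\cdot-p|^2$ on $Y$ at a minimum, so
$b\ge0$.

\begin{lemma}\label{fields}
The following statements hold.
\begin{enumerate}
\item For each $e\in T_pF$ there is a real affine map $s_e:W\to V$ such that,
for $|u|=r$, we have $s_e(u)\in T_z$ and $b(s_e(u),x)=g(e,x)$ for all
$x\in T_z$.
\item The kernel of $b$ is $E$. On $T_z$ we have $b(x,\cdot)=g(x,\cdot)$ for
$x\in\C z$, and $b(x,\cdot)=2g(x,\cdot)$ for $x\in iE$.
\item We have $W\perp iW$, $c\perp W_\C$ and $c\ne0$.
\end{enumerate}
\end{lemma}

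\begin{proof}
Take smooth curves $p_t\in F$, $z_t\in\Eq(p_t)$ and $x_t\in T_{z_t}$.
Differentiating $g(p_t-z_t,x_t)=0$ gives
\begin{equation}\label{var}
 b(\dot z,x)=g(\dot p,x).
\end{equation}
For (1), choose $p_t$ with $\dot p=e$, and smooth linear isometries
$I_t:W\to(T_{p_t}F)^\perp$ with $I_0$ the identity. Let $s_e(u)$ be the velocity
of $c(p_t)+r(p_t)r^{-1}I_tu$ at $t=0$.

Taking $p_t=p$ in \eqref{var} gives $E\subset\ker b$. If $x\in\ker b$, then
$x\in W$ by (1), and $0=g(x,\xi)=-g(x,u)$. So $\ker b=E$. The rest of (2) holds
because $A_\xi$ kills $\C z$ and is antilinear.

By (2), $E\perp\C z$. So $\langle w,c\pm u\rangle=0$ whenever $w,u\in W$ are
orthogonal and $|u|=r$. As $\dim W\ge2$, the first two claims of (3) follow.
Finally $g(p,c\pm u)=|c\pm u|^2>0$, so $c\neq0$.
\end{proof}

Let $\Pi\subset W$ be a real $2$-plane with an orthogonal basis $u_1,u_2$ of
vectors of length $r$. Put $\eps_\pm=\frac12(u_1\mp iu_2)$ and
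\begin{equation}\label{conic}
 z(\zeta)=\zeta^{-1}\eps_-+c+\zeta\eps_+ .
\end{equation}
For $\zeta=e^{i\theta}$ this is the great circle
$c+u_1\cos\theta+u_2\sin\theta$ of $\Eq(p)$. The vectors $\eps_-,c,\eps_+$ are
independent over $\C$ by Lemma~\ref{fields}(3). By analytic continuation,
$\zeta\mapsto[z(\zeta)]$ embeds $\CP^1$ as a smooth conic $C\subset X$. It sends
$0$ and $\infty$ to $[\eps_-]$ and $[\eps_+]$.

\section{Conics and the secant defect}\label{sec:conics}

We keep a sheet of type $a\ge1$ and the conic \eqref{conic}, and show that this
conic moves freely in $X$.

Let $\cT$ be the holomorphic subbundle of $\CP^1\times V$ with fibres
$T_{z(\zeta)}$, and $T_{\eps_\mp}$ at $0,\infty$. Degrees of line bundles refer
to $\CP^1$. The space $Z_\Pi=H^0(\cT)$ consists of the constant vectors which
are tangent to $Y$ along the whole great circle. Therefore
\begin{equation}\label{Z}
 Z_\Pi\supset(W\cap\Pi^\perp)_\C,\qquad h:=\dim_\C Z_\Pi\ge a-1 .
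\end{equation}
We identify $\cT(2)$ with $\cT([0]+[\infty])$. Its global sections are the
expressions $\zeta^{-1}x_-+x_0+\zeta x_+$ which lie in $T_{z(\zeta)}$ for
$|\zeta|=1$. In particular, each $s_e$ restricts to such a section.

\begin{prop}\label{split}
We have $\cT\cong\cO^{h}\oplus\cO(-1)^{m+1-h}$.
\end{prop}

\begin{proof}
As a subbundle of a trivial bundle, $\cT$ is a sum of line bundles of degree at
most $0$. So it suffices to prove that every holomorphic bundle map
$\mu:\cT(2)\to\cO$ is zero.

For each global section $s$ the function $\mu(s)$ is constant. If $x$ and
$\zeta x$ are both global sections, it follows that $\mu(x)=0$. With a dot
denoting $d/d\theta$, this applies to every $x\in Z_\Pi$ and to
\[
 z+i\dot z=c+2\zeta^{-1}\eps_-,\qquad
 \zeta^{-1}(z-i\dot z)=\zeta^{-1}c+2\eps_+ .
\]
Hence $\mu$ kills $z$, $Z_\Pi$ and $E=(W\cap\Pi^\perp)\oplus\R\dot z$.

For each $\theta$ there is therefore a unique $y\in T_z\cap E^\perp$ with
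$b(y,\cdot)=\re\mu$. For $e\in T_pF$, the number
\[
 g(e,y)=b(s_e,y)=\re\mu(s_e)
\]
is independent of $\theta$. So $y=y_0+\lambda(\theta)u$, where $y_0\in T_pF$ is
constant and $\lambda$ is real. Moreover
\[
 0=\re\mu(z)=g(y,z)=g(y_0,c)+\lambda r^2,
\]
so $\lambda$ is constant too. Then $y-\lambda z=y_0-\lambda c$ belongs to
$Z_\Pi$. This gives $b(y,y)=\re\mu(y)=0$, and so $y=0$. Thus $\mu$ vanishes over
the unit circle, and hence everywhere.
\end{proof}

\begin{prop}\label{cc}
The manifold $X$ is conic-connected, and $\delta(X)\ge h+1\ge a$.
\end{prop}

\begin{proof}
By the Euler sequence $TX|_C$ is a quotient of $\cT(2)$, so it is ample and
$H^1(TX|_C\otimes\cO(-2))=0$. Hence the space of maps $\CP^1\to X$ is smooth at
\eqref{conic}, and evaluation at two distinct points is a submersion to
$X\times X$ there \cite[\S II.3]{Kol}. Nearby maps parametrize smooth conics
$C'$. So $X$ is conic-connected.

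The plane of $C$ is not tangent to $X$ along $C$, because $g(u,\xi)=-r^2\ne0$.
The same is true for $C'$ near $C$. Let $[x],[y]\in C'$ be distinct, and let
$\cT_{C'}$ be the analogue of $\cT$ for $C'$. Then $T_x\cap T_y$ contains
$H^0(\cT_{C'})$, whose dimension is at least $\chi(\cT_{C'})=\chi(\cT)=h$. It
also contains a vector $w$ representing the intersection of the tangent lines of
$C'$ at $[x]$ and $[y]$. The point $[w]$ and any third tangent line span the
plane of $C'$, so $w\notin H^0(\cT_{C'})$.

Thus $\dim_\C(T_x\cap T_y)\ge h+1$ on an open set of pairs. By Terracini's lemma
\cite{Zak}, this dimension equals $\delta(X)$ for a general pair.
\end{proof}

Since $K$ has empty interior, this proves parts (1) and (2) of Theorem~\ref{D}.

\section{The extremal case}\label{sec:extremal}

We now prove part (3) of Theorem~\ref{D}.

\subsection{Equality forces a parallel second fundamental form}

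In this subsection $F$ is a sheet of type $a=\delta(X)\ge1$. By \eqref{Z} and
Proposition~\ref{cc},
\begin{equation}\label{rigid}
 Z_\Pi=(W\cap\Pi^\perp)_\C\qquad\text{for all $p\in F$ and all $\Pi\subset W$.}
\end{equation}

\begin{lemma}\label{normal}
For $z=c+u\in\Eq(p)$ we have $u\in\C z\oplus N_z$.
\end{lemma}

\begin{proof}
Let $e\in T_pF$ and $w\in E$. Lemma~\ref{fields} gives
$2g(s_e(u),iw)=b(s_e(u),iw)=g(e,iw)$. So the projection of $s_e(u)-e/2$ to $iW$
is a real multiple of $iu$ whenever $|u|=r$. This projection is affine in $u$.
Comparing $u$ with $-u$ shows that its constant term is zero, and so it equals
$\beta(e)\,iu$ with $\beta(e)\in\R$ independent of $u$.

Define $y=y(u)\in T_z\cap E^\perp$ by $b(y,\cdot)=g(iu,\cdot)$ on $T_z$. Then
\[
 g(e,y)=g(iu,s_e(u))=\tfrac12g(e,iu)+r^2\beta(e).
\]
Hence $y=y_0+\frac12iu+\lambda(u)u$, with $y_0\in T_pF$ constant and $\lambda$
real. From $0=g(iu,z)=g(y,z)=g(y_0,c)+\lambda r^2$ we see that $\lambda$ is
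constant. So $y-(\lambda+\frac i2)z$ is a constant vector, tangent to $Y$ along
all of $\Eq(p)$. It lies in every $Z_\Pi$ and is zero by \eqref{rigid}. Thus
$y\in\C z$, whence $g(y,\cdot)=g(iu,\cdot)$ on $T_z$. This says that
$iu-y\in N_z$.
\end{proof}

Let $\pi$ be the orthogonal projection onto $V'=(\C c\oplus W_\C)^\perp$. By
Lemma~\ref{normal}, a tangent vector orthogonal to $\C z$ is orthogonal to
$\C u$. So there is an orthogonal, $A_\xi$-invariant decomposition
\begin{equation}\label{dec}
 T_z=\C z\oplus E_\C\oplus T'_z,\qquad T'_z=T_z\cap V'=\pi(T_z).
\end{equation}

\begin{lemma}\label{inj}
For $0\ne v\in E$, the map $\II(v,\cdot)$ is injective on $T'_z$.
\end{lemma}

\begin{proof}
We may assume that $|v|=r$. Use the conic \eqref{conic} with $u_1=u$ and
$u_2=v$. By \eqref{dec} and analytic continuation, $\pi$ preserves $\cT$. Its
image $\cT'$ is a direct summand, and has no nonzero global section by
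\eqref{rigid}. So $\cT'\cong\cO(-1)^{m-a}$ by Proposition~\ref{split}.

Identify $H^0(\cT'(1))$ with the space $\cG$ of maps
\[
 x(\theta)=e^{-i\theta/2}x_-+e^{i\theta/2}x_+
 \quad\text{such that}\quad x(\theta)\in T'_{z(e^{i\theta})}
 \text{ for all }\theta .
\]
The splitting of $\cT'$ has three consequences. Evaluation at each $\theta$ is
an isomorphism from $\cG$ to the fibre. The maps $x\mapsto x_-$ and
$x\mapsto x_+$ are injective. Every section of $\cT'(2)$ has the form
$e^{-i\theta/2}x^1+e^{i\theta/2}x^2$ with $x^1,x^2\in\cG$.

Given a real linear functional $\ell$ on $\cG$, define $y(\theta)$ in the fibre
of $\cT'$ by requiring $b(y(\theta),x(\theta))=\ell(x)$ for all $x\in\cG$. For
$e\in V'\subset T_pF$, write the section $\pi s_e$ in the form above. Then
\[
 g(e,y(\theta))=b(\pi s_e,y(\theta))
 =\ell\big(e^{-i\theta/2}x^1+e^{i\theta/2}x^2\big)
\]
is a linear combination of $\cos(\theta/2)$ and $\sin(\theta/2)$. Hence
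$y\in\cG$. The real linear map $\ell\mapsto y$ is injective, so it is onto
$\cG$.

It follows that $b(x(\theta),x(\theta))$ is independent of $\theta$ for every
$x\in\cG$. So is $2|x|^2=b(x,x)+b(ix,ix)$. This means that
$\langle x_-,x_+\rangle=0$, and polarization gives $\langle x_-,x'_+\rangle=0$
for all $x,x'\in\cG$.

Suppose now that $\II(v,x(0))=0$. Then $\dot x(0)=\frac i2(x_+-x_-)$ lies in
$T'_z$, as does $x(0)=x_++x_-$. So $x_+=x'_-+x'_+$ for some $x'\in\cG$.
Orthogonality forces $x'_-=0$. Hence $x'=0$, then $x_+=0$, and finally $x=0$.
\end{proof}

\begin{prop}\label{parallel}
The second fundamental form of $X$ in $\CP^n$ is parallel.
\end{prop}

\begin{proof}
Fix $z\in\Eq(p)$ with $p\in F$, and put $H=T_z\cap(\C z)^\perp$. In the affine
chart $z+(\C z)^\perp$, the manifold $X$ is locally the graph of a holomorphic
map $\psi=\psi_2+\psi_3+\cdots$ from $H$ to $N_z$, where $\psi_j$ is homogeneous
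of degree $j$. At the centre of this chart the Christoffel symbols and their
holomorphic derivatives vanish. Together with the Codazzi equation, this
identifies the covariant derivative of the second fundamental form at $[z]$ with
a nonzero multiple of $\psi_3$. We show that $\psi_3=0$.

Let $0\ne v\in E$ and $\Pi=\R u+\R v$. By Lemma~\ref{normal}, the cone over the
conic $C$ lies in $\C z\oplus\C v\oplus N_z$. It is invariant under the unitary
reflection in $v$, which fixes $z$ and $N_z$. So $\tau\mapsto\psi(\tau v)$ is
even, and $\psi_3(v)=0$. Thus $\psi_3$ vanishes on the union
$\mathcal E\subset H$ of the sets $E-\{0\}$, taken over all $p\in F$ with
$z\in\Eq(p)$.

Fix one such $p$, and $v\in E-\{0\}$. By \eqref{open} and Lemma~\ref{fields}(2),
for $\xi'\in N_z$ near $\xi$ the top eigenspace of $A_{\xi'}$ has dimension $a$
and lies in $\mathcal E\cup\{0\}$. It therefore depends smoothly on $\xi'$.
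Given $\eta\in N_z$, choose a smooth curve $v_t\in\mathcal E$ with $v_0=v$ and
$A_{\xi+t\eta}v_t=\lambda_tv_t$. Differentiating and applying $\pi$, we obtain
\[
 (1-A_\xi)\,\pi\dot v=\pi A_\eta v .
\]
The map $\eta\mapsto\pi A_\eta v$ is the adjoint of $\II(v,\cdot)|_{T'_z}$, so
it is onto $T'_z$ by Lemma~\ref{inj}. Hence the vectors $\pi\dot v$ fill $T'_z$.
Curves inside $E$ supply the directions in $E$. So at every point of
$\mathcal E$, the velocities of curves in $\mathcal E$ span $H$ over $\C$.

Consequently, if a complex polynomial on $H$ vanishes on $\mathcal E$, then so
do its first derivatives, and by induction all its derivatives. Therefore
$\psi_3=0$. By \eqref{open} this holds on an open set of points $[z]$, and
analyticity finishes the proof.
\end{proof}

\subsection{The parallel submanifolds}

\begin{proof}[Proof of Theorem~\ref{D}(3)]
Nakagawa and Takagi \cite{NT} proved that the complete complex submanifolds
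$X\subsetneq\CP^n$ which lie in no hyperplane and have parallel second
fundamental form are, up to unitary equivalence, those in the table. With
Proposition~\ref{parallel}, this proves the ``only if'' part.

For the converse we use the standard description of these manifolds by bounded
symmetric domains \cite{Tak,Loos}. Here $V$ is the tangent space of an
irreducible domain of rank $l\ge2$, with connected isotropy group $G$. There are
orthonormal vectors $v_1,\dots,v_l$ (a frame of primitive tripotents) spanning a
maximal flat. The unit vectors of $\hat X$ form the orbit $Gv_1$, which meets
the flat in $\{\pm v_j\}$. Every vector is $G$-conjugate to a unique
$p=\sum\sigma_jv_j$ with $\sigma_1\ge\dots\ge\sigma_l\ge0$.

Every critical point of $g(p,\cdot)$ on $Gv_1$ is moved into the flat by the
stabilizer $G_p$. So the maxima form the set
$G_p\{v_j:\sigma_j=\sigma_1\}$. If $\sigma_1>\sigma_2$, then $G_p$ fixes $v_1$
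by uniqueness of the spectral decomposition. Hence $\Eq(p)$ is a single point
exactly when $\sigma_1>\sigma_2$, and $K\cup\{0\}$ is the union of the orbits
through the wall $\sigma_1=\sigma_2$.

The codimension of this set is everywhere one more than the multiplicity of the
restricted root $\sigma_1-\sigma_2$. In the order of the table, these
multiplicities are $m,1,2,4,6,8$ \cite{Loos}. The same numbers are the secant
defects \cite{Zak}.
\end{proof}

\section{Cut locus of complete intersections}\label{sec:ci}

In this section the ideal of $X$ is generated by $l=n-m$ forms $f_j$ of degrees
$d_j\ge2$. For every $z\in Y$, the conjugates of the holomorphic gradients
$\nabla f_j(z)$ form a basis of $N_z$.

\subsection{Reduction to a single quadric}

\begin{lemma}\label{deg2}
Suppose there is a sheet $F$ of type $a\ge1$. Then all $d_j$ equal $2$. Let $L$
be the span of the symmetric matrices of the $f_j$. For each $p\in F$ there is a
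single $Q\in L$ such that
\[
 p-z=\overline{Qz}\quad(z\in\Eq(p)),\qquad \overline{Qw}=-w\quad(w\in W).
\]
\end{lemma}

\begin{proof}
On the great circle \eqref{conic}, $\overline{p-z}$ agrees with
$\alpha(\zeta)=\overline{p-c}-\zeta^{-1}\bar\eps_+-\zeta\bar\eps_-$. By analytic
continuation,
\[
 \alpha(\zeta)=\sum_j\gamma_j(\zeta)\nabla f_j(z(\zeta))
\]
with $\gamma_j$ holomorphic on $\C-\{0\}$. As $\zeta\to\infty$, the vectors
$\zeta^{1-d_j}\nabla f_j(z(\zeta))$ tend to the independent vectors
$\nabla f_j(\eps_+)$. So $\gamma_j=O(|\zeta|^{2-d_j})$ there. In the same way
$\gamma_j=O(|\zeta|^{d_j-2})$ as $\zeta\to0$. Thus $\gamma_j$ is constant, and
it is zero if $d_j\ge3$.

By \eqref{open}, for fixed $z$ the positive multiples of the vectors $p-z$ fill
an open subset of $N_z$. So no $d_j$ exceeds $2$. Any two points of $\Eq(p)$ lie
on a great circle, which gives the first formula. Subtracting its instances at
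$c+u$ and $c-u$ gives the second.
\end{proof}

\begin{lemma}\label{single}
If there is a sheet of type $a\ge1$, then $l=1$.
\end{lemma}

\begin{proof}
Suppose $l\ge2$. We first check that the polynomial $\det|_L$ is nonzero and
squarefree. Let $\Delta$ be an irreducible component of its zero set. Its
codimension in $L$ is at most one, so a general $Q\in\Delta$ is nonzero.
Independence of the gradients gives $\hat X\cap\ker Q=\{0\}$.

The rank is constant on $\Delta$ near $Q$, so every quadratic form in
$T_Q\Delta$ vanishes on $\ker Q$. Hence $\hat X\cap\ker Q$ is cut out of
$\ker Q$ by $\codim_\C\Delta$ equations. It follows that $\Delta$ is a
hypersurface, that $\ker Q=\C x$ is a line, and that $x^TQ_1x\ne0$ for some
$Q_1\in L$. The adjugate of $Q$ is a nonzero multiple of $xx^T$. So $\det$ has
nonzero derivative at $Q$ in the direction $Q_1$, which proves the claim.

For $Q$ as in Lemma~\ref{deg2}, the matrix $\bar QQ$ is the identity on $W_\C$.
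By \eqref{open} and scaling, $\bar QQ$ has a repeated eigenvalue for all $Q$ in
an open subset of $L$. The discriminant in $\tau$ of $\det(\tau I-Q'Q)$ is a
polynomial in $(Q',Q)\in\bar L\times L$. It vanishes on an open part of the real
form $\{Q'=\bar Q\}$, and so it vanishes identically.

Fix an invertible $Q'\in\bar L$. The polynomial $\det(\tau I-Q'Q)$ is
homogeneous in $(\tau,Q)$ and monic in $\tau$. By Gauss's lemma it is divisible
by the square of a homogeneous polynomial of positive degree. Setting $\tau=0$
contradicts the claim.
\end{proof}

\subsection{Quadrics}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemmas~\ref{deg2} and~\ref{single}, every sheet has type $0$ unless $X$ is a
quadric hypersurface. So let $X$ be given by \eqref{quadric}, and let
$\Lambda=\mathrm{diag}(\lambda_j)$. The normal vectors at $z$ are
$\xi=\overline{Qz}$ with $Q=\gamma\Lambda$ and $\gamma\in\C$. For $x\in T_z$ we
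have
\[
 g(x-A_\xi x,x)=B(x):=|x|^2+\re(x^TQx).
\]
The kernel of the real quadratic form $B$ on $V$ is
\[
 R=\{x:\overline{Qx}=-x\}=\omega\R^I,\qquad I=\{j:|\gamma|\lambda_j=1\},
\]
for a unit complex number $\omega$. Also, $B\ge0$ on $V$ if and only if
$|\gamma|\le1$.

Suppose that $F$ is a sheet of type $a\ge1$. By Lemma~\ref{deg2} we have
$W\subset R$, so $|I|\ge2$. In particular $|\gamma|$ takes finitely many values
and is locally constant on $\kappa^{-1}(F)$. By \eqref{open}, we may keep
$\gamma$ fixed and move $z$ in an open subset of $Y$. For distinct $i,j\in I$
the function $z_i/z_j$ is nonconstant on $X$, so we can arrange that $z_i,z_j$
are independent over $\R$. Then $x\mapsto z^TQx$ maps $R$ onto $\C$, which means
that $V=T_z+R$.

Since $B\ge0$ on $T_z$, we now have $B\ge0$ on $V$. Thus $|\gamma|=1$ and
$|I|=k$. Moreover $E=\ker b=T_z\cap R$ has dimension $k-2$. So $k\ge3$ and
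$a+1=k-1$.

It remains to exclude sheets of type $0$ when $k\ge3$. Let $z\in Y$,
$|\gamma|=1$ and $p=z+\overline{Qz}$. The function $|x-p|^2+\re(x^TQx)$ is
convex on $V$, is critical at $z$, and equals $|x-p|^2$ on $\hat X$. So
$z\in\Eq(p)$. As $T_z\cap R\ne0$, the point $p$ is a focal point, and hence it
is the cut point of this normal ray. Every point of $K$ therefore has this form.
Its first $k$ coordinates $z_j+\bar\gamma\bar z_j$ lie on one real line through
$0$ in $\C$. This condition has codimension $k-1\ge2$, so there is no sheet of
type $0$.
\end{proof}

\begin{cor}\label{low}
Let $m\le2$. Then $\Cu(X)$ has codimension at least two at some point if and
only if $X$ is unitarily equivalent to the Fermat conic, to the standard
Veronese surface, or to a quadric $z_0^2+z_1^2+z_2^2+\lambda z_3^2=0$ with
$0<\lambda\le1$.
\end{cor}

\begin{proof}
Hypersurfaces are covered by Theorem~\ref{B}. Otherwise
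$\dim_\C\Sec(X)\ge m+2$, so $\delta(X)\le m-1\le1$ and Theorem~\ref{D} applies.
\end{proof}

\subsection{Local homology for hypersurfaces}

The next proof counts fixed points of an antiholomorphic gradient map by passing
to its square. Friedland and Wang \cite{FW} use this device for the spectral
norm of symmetric tensors.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $X=\{f=0\}$. We may assume that $q=[p]\notin X$ and $|p|=1$. Put
$\gamma=\cos^2\dist(q,X)\in(0,1)$. The operator
$Sx=\langle x,p\rangle p-\gamma x$ has eigenvalues $1-\gamma$ and $-\gamma$, so
it is invertible. For $z\in\Eq(p)$ we have $\langle z,p\rangle=\gamma$. Hence
$Sz=\gamma(p-z)$ is a nonzero multiple of $\overline{\nabla f(z)}$, and $[z]$ is
fixed by
\[
 \Phi:\CP^n\to\CP^n,\qquad [x]\mapsto\big[S^{-1}\overline{\nabla f(x)}\big].
\]
This map is defined everywhere because $X$ is smooth.

The map $\Psi=\Phi\circ\Phi$ is holomorphic, and $\Psi^*\cO(1)=\cO(D)$ with
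$D=(d-1)^2>1$. Comparing degrees shows that $\Psi$ fixes no curve pointwise. So
it has finitely many fixed points. Each has positive index, so their number is
at most the Lefschetz number $1+D+\dots+D^n$. This bounds $N(q)$.

Let $q\in\Cu(X)$, let $\Lambda_q$ be the set of unit vectors at $q$ tangent to
shortest geodesics to $X$, and let $v\in\Lambda_q$. Hebda's theorem
\cite[Theorem 1.4 and the remark after it]{Heb} states that
\[
 H_{2n-1-i}(\Cu(X),\Cu(X)-q;\Z)\cong\check H^i(\Lambda_q,v;\Z).
\]
Since $\Lambda_q$ consists of $N(q)$ points, the result follows.
\end{proof}

\section{Cut locus of the Fermat hypersurface}\label{sec:fermat}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $[p]\in J$. Multiplying a coordinate by a $d$th root of unity is an isometry
which preserves $X(d)$, so we may assume that all $p_j\ge0$. Suppose that
$\Eq(p)=\{z\}$. Conjugation fixes $p$ and preserves the cone, so $z$ is real. As
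$z\ne0$ and $\sum z_j^d=0$, some $z_j$ is negative. Replacing it by
$e^{2\pi i/d}z_j$ gives a different point of the cone which is no farther from
$p$. This contradiction shows that $J\subset\Se(X(d))$.

By a theorem of Pham \cite[Lemma 9.2]{Mil}, the affine hypersurface
$\sum z_j^d=1$ deformation retracts onto its subset on which all $z_j^d\ge0$.
Dividing by the free scalar action of $\Z_d$, we see that
$J\hookrightarrow\CP^n-X(d)$ is a weak homotopy equivalence, as in \cite{KW}. So
is $\Cu(X(d))\hookrightarrow\CP^n-X(d)$, by \cite{BP}. Hence
$J\hookrightarrow\Cu(X(d))$ is a weak homotopy equivalence. This pair is compact
and semialgebraic, so it can be triangulated. By Whitehead's theorem $J$ is a
strong deformation retract of $\Cu(X(d))$.

Now let $n\ge2$ and $d\ge3$. By Theorem~\ref{B}, $\Cu(X(d))$ has dimension
$2n-1$ at every point. By the equivariant theorem \cite[Theorem E]{Pra},
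$\Cu(\tilde X(d))$ is its preimage in the sphere and has dimension $2n$. The
conjectured set has dimension $n+1<2n$, so the two are not homeomorphic. In the
remaining cases $n=1$ and $d=2$ the conjecture holds by \cite[\S6.3]{Pra}.
\end{proof}

\end{document}
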